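\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dep}{\mathsf{D}}
\newcommand{\ind}{\mathsf{I}}
\newcommand{\con}{\mathsf{C}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\Jo}{\mathsf{J}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\AX}{\mathit{AX}}
\newcommand{\zz}{\bar\zeta}

\title{\textbf{A Finite Basis Theorem for Logics of Determinacy,\\ Independence and Other Local Modalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goranko and Kuusisto treated determinacy and independence as modalities, axiomatized them over universal frames, and proposed their study over general Kripke frames. We consider all operators that, like these two, are defined by a formula of modal depth one. Every set of such operators is generated by a finite subset, and every finite set has a finite complete axiomatization over all multi-agent frames. When each operator concerns a single agent, the same holds over each of the fifteen classes of the modal cube. The axioms can be computed from the definitions of the operators. We also find the limits of these results. The logic of determinacy over confluent frames is not finitely axiomatizable. Finite axiomatizability fails as well for an operator of depth two, and for a pair of operators of depth one over two-agent S5.
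\end{abstract}

\section{Introduction}

The subject of this paper is the axiomatization of logics in which determinacy, independence and similar notions are primitive modalities. We first recall where the problem comes from.

\subsection{Determinacy and contingency: brief historical notes}

Team semantics evaluates dependence and independence atoms on sets of assignments \cite{Vaa07,GV13}. Goranko and Kuusisto \cite{GK16} proposed to evaluate them at a world instead, using its set of successors as the team and keeping the Boolean connectives classical. They axiomatized the resulting logics $\Lang_\dep$ and $\Lang_\ind$ for the universal accessibility relation. Their systems have finitely many schemata for the constancy operator $\con$, and one defining schema for each arity of $\dep$ or $\ind$. As further directions they named other classes of frames, relativised operators, and the epistemic reading of determinacy.

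The difficulty in the general setting is that these operators need not define $\Box$. This has long been known for $\con$, which is the non-contingency operator. Montgomery and Routley \cite{MR66} treated reflexive systems, in which $\Box$ is definable. The minimal logic was found about thirty years later by Humberstone \cite{Hum95} and Kuhn \cite{Kuh95}. Transitive, Euclidean and symmetric frames were treated in \cite{Kuh95,Zol99,FWD15}, and Fan \cite{Fan16} extended these results to $\dep$.

\subsection{Logics of other defined modalities}

The same question has been studied for many other operators. Examples are essence and accident \cite{Mar05,GiV16}, false belief \cite{Ste11}, and ``somebody knows'' \cite{AW21}. The last of these is tied to the completeness problem for weakly aggregative logic, solved in \cite{AB95}. The results have usually been obtained for one operator at a time. Ding and Yang \cite{DY26} have proposed a common framework for such operators, and \cite{BCGM26} surveys modal fragments more generally.

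For truth functions the corresponding questions have uniform answers. Every Boolean clone is finitely generated \cite{Pos41}, and every two-element algebra has a finite equational basis \cite{Lyn51}. To our knowledge, no theorem of this kind was available for defined modalities.

\subsection{The content and contributions of this paper}

Call an operator \emph{local} if it is defined by a formula of modal depth at most one in finitely many accessibility relations. All the operators above are local, and so is every property of propositional teams, read in the manner of \cite{GK16}. All our languages contain the Boolean connectives. We prove the following.

\begin{enumerate}
\item Every set of local operators has a finite subset that defines the rest. It is decidable whether one finite set defines another (Section \ref{express}).
\item \emph{Every finite set of local operators has a finitely axiomatizable logic} over all frames, and over every class defined by an axiom of depth one (Theorem \ref{local}).
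\item If each operator concerns a single relation, the same holds when the relations are subject to any combination of seriality, reflexivity, symmetry, transitivity and the Euclidean property (Theorem \ref{cube} and Corollary \ref{fusion}).
\item \emph{The logic of determinacy over confluent frames is not finitely axiomatizable}, even given the definitions of $\dep$ and $\ind$ from $\con$ (Theorem \ref{confluent}). Moreover, (3) fails if an operator may combine two relations, and (2) fails at depth two (Theorems \ref{twoagents} and \ref{depthtwo}).
\end{enumerate}

The axioms in (2) and (3) are computable, but they are large, and they do not replace the short systems known for particular operators. The negative results in (4) concern calculi whose rules are modus ponens and replacement of equivalents.

Several ideas are taken from earlier work. That the set of \emph{all} valid principles of depth one is complete goes back to Lewis \cite{Lew74}, and is standard in coalgebraic logic \cite{Sch07}. The new point in (2) is that boundedly many letters suffice. It rests on a lemma about minors of finite functions, in the sense of \cite{Pip02}. For (3) we generalise the ``almost definability'' of $\Box$ from $\con$ used in \cite{FWD15}. Two of the counterexamples use a pigeonhole argument in the spirit of Hughes \cite{Hug90}.

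Section \ref{prelim} fixes the terminology and Section \ref{express} compares expressive powers. Section \ref{axioms} contains the completeness theorems and Section \ref{limits} the counterexamples. Section \ref{future} lists open problems.

\section{Preliminaries and background}\label{prelim}

\subsection{Local operators}

Fix $n\geq 1$. A \emph{frame} is a set with binary relations $R_1,\dots,R_n$, and $R_i[x]$ is the set of $R_i$-successors of $x$. We omit the index when $n=1$. Put $\two=\{0,1\}$. The \emph{type} of a point over a tuple $\zz$ of $j$ formulae is the tuple in $\two^j$ of their truth values there. We denote it by $t(x)$ when $\zz$ is understood.

A \emph{local operator} $\Op$ is given by a modal formula $\Op(p_1,\dots,p_k)$ of depth at most one. Equivalently, the truth of $\Op(\bar\varphi)$ at $x$ is a function of $t(x)$ and of the sets $t[R_i[x]]$, with types taken over $\bar\varphi$. When $n=1$ and only $t[R[x]]$ matters, $\Op$ is a \emph{team operator}. The following are team operators.
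\begin{itemize}
\item $\con\varphi$ says that all successors agree on $\varphi$.
\item $\dep(\bar\varphi;\psi)$ says that any two successors that agree on $\bar\varphi$ agree on $\psi$. Its relativised form $\dep^\theta(\bar\varphi;\psi)$ says this of the successors that satisfy $\theta$.
\item $\bar\varphi\,\ind_{\bar\theta}\,\bar\psi$ says that whenever two successors agree on $\bar\theta$, some successor agrees with the first on $\bar\theta,\bar\varphi$ and with the second on $\bar\psi$.
\end{itemize}

For a set $\Omega$ of operators, $\Lang(\Omega)$ is the language with proposition letters, the Boolean connectives, and the members of $\Omega$ as primitive symbols. The \emph{depth} of a formula of $\Lang(\Omega)$ is the nesting depth of these symbols. If $\Omega$ is finite, we regard all its members as having the same arity $k\geq1$, by allowing them to ignore arguments.

An operator $\Op$ is \emph{definable} from $\Omega$ if $\Op(\bar p)$ is equivalent on all frames to a formula of $\Lang(\Omega)$. In the terminology of \cite{GK16}, this means that there is a compositional translation which fixes the letters and the Boolean connectives.

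\subsection{Axiomatizations}

Our calculi consist of schemata for classical propositional logic, a set of further axiom schemata, modus ponens, and the replacement rule
\[
\text{from } \varphi_1\leftrightarrow\psi_1,\ \dots,\ \varphi_k\leftrightarrow\psi_k \text{ infer } \Op(\bar\varphi)\leftrightarrow\Op(\bar\psi).
\]
The logic of $\Omega$ over a class $\Cl$ of frames is \emph{finitely axiomatizable} if finitely many schemata yield exactly the formulae of $\Lang(\Omega)$ valid on $\Cl$.

Let $\Omega$ be finite. By induction on $d$, there are only finitely many formulae in $K$ letters and of depth at most $d$, up to provable equivalence. Let $\AX(\Cl,K,d)$ be the calculus whose schemata are representatives of those that are valid on $\Cl$. This calculus is finite and sound for $\Cl$. It has the following property, which is the only one we use.

\medskip\noindent
$(*)$ \emph{If a formula in at most $K$ letters and of depth at most $d$ has a consistent substitution instance, then it is satisfiable on $\Cl$.}
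\medskip

A class of frames is \emph{local} if it is defined by a modal formula $\alpha$ of depth at most one. Examples are the class of all frames, and the classes given by seriality, reflexivity or inclusions between the relations. For $n=1$, the \emph{cube classes} are the fifteen classes defined by combinations of seriality, reflexivity, symmetry, transitivity and the Euclidean property.

\subsection{Local structures and minors}

A \emph{local structure} on a finite set $S$ is a tuple $\mathfrak{s}=(s,Y_1,\dots,Y_n)$ with $s\in S$ and $Y_i\subseteq S$. It describes a point $s$ with $R_i[s]=Y_i$. The \emph{colour} of $x\in S$ is the set $\{i\mid x\in Y_i\}$.

Let $\Omega$ be a finite set of $k$-ary operators. The \emph{behaviour} $f_{\mathfrak{s}}$ sends each valuation $u:S\to\two^k$ to the tuple of truth values at $s$ of the formulae $\Op(p_1,\dots,p_k)$, for $\Op\in\Omega$. The value $f_{\mathfrak s}(u)$ depends only on the \emph{trace}
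\[
(u(s),u[Y_1],\dots,u[Y_n]).
\]
Given a function $f$ on valuations and a point $s$, we say that $\mathfrak{s}$ \emph{represents} $f$ if it has $s$ as its distinguished point and $f_{\mathfrak s}=f$.

For $\pi:S\to S'$, the \emph{image} of $\mathfrak s$ is $\pi\mathfrak{s}=(\pi(s),\pi[Y_1],\dots,\pi[Y_n])$. The \emph{minor} $f^\pi$ is defined by $f^\pi(u)=f(u\circ\pi)$, and its distinguished point is $\pi(s)$. Comparing traces, we see that if $\mathfrak s$ represents $f$, then $\pi\mathfrak s$ represents $f^\pi$.

\section{Comparing the expressive powers of local operators}\label{express}

Consider two local structures on the same set and with the same distinguished point. A possibly infinite set $\Omega$ \emph{distinguishes} them if some member of $\Omega$ has different behaviours on them.

\begin{proposition}\label{definability}
For a $k$-ary local operator $\Op$ and a set $\Omega$ of local operators, the following are equivalent.
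\begin{enumerate}
\item $\Op$ is definable from $\Omega$.
\item Every pair distinguished by $\Op$ is distinguished by $\Omega$.
\item Condition (2) holds for the local structures on $\two^k$.
\end{enumerate}
In particular, definability from a finite set is decidable.
\end{proposition}

\begin{proof}
Assume (1), and take a pair on $S$ that $\Omega$ does not distinguish. Turn each of the two structures into a frame on $S$ in which only the distinguished point may have successors. Under any valuation, induction shows that each formula of $\Lang(\Omega)$ has the same truth set in the two frames. Hence $\Op$ does not distinguish the pair. This proves (2), and (3) is a special case.

Assume (3). Each point $x$ of a model determines the local structure
\[
(t(x),t[R_1[x]],\dots,t[R_n[x]])
\]
on $\two^k$, with types taken over $\bar p$. This structure determines the truth of $\Op(\bar p)$ at $x$. Two structures that give $\Op(\bar p)$ different values either have different distinguished points or are distinguished by $\Omega$. So they disagree on a letter, or on a member of $\Omega$ applied to Boolean combinations of $\bar p$. As there are finitely many structures, a Boolean combination of such formulae defines $\Op$.
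\end{proof}

By contrast, expressibility from arbitrary defined connectives is undecidable in S4 \cite{Rat83}.

\begin{theorem}\label{generation}
Every set $\Omega$ of local operators has a finite subset from which all members of $\Omega$ are definable.
\end{theorem}

\begin{proof}
Regard a pair of local structures as one local structure with $2n$ sets. Write $\mathfrak p\preceq\mathfrak q$ if $\mathfrak p$ is an image of $\mathfrak q$. An operator that distinguishes $\mathfrak p$ then distinguishes $\mathfrak q$.

Suppose that the distinguished points of $\mathfrak p$ and $\mathfrak q$ have the same colour, that the same colours occur among the other points, and that each occurs at least as often in $\mathfrak q$ as in $\mathfrak p$. Merging points of equal colour shows that $\mathfrak p\preceq\mathfrak q$. By Dickson's lemma, $\preceq$ is therefore a well-quasi-order.

It follows that the pairs distinguished by $\Omega$ form the upward closure of finitely many pairs. Choose for each of these an operator of $\Omega$ that distinguishes it. The chosen operators distinguish the same pairs as $\Omega$, and Proposition \ref{definability} applies.
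\end{proof}

Team operators can be classified completely. For a set $\Omega$ of them, let $h(\Omega)$ be the least $j$ such that some member takes different values on two nonempty sets of at most $j$ types, or $\infty$ if there is no such $j$. Let $e(\Omega)=1$ if some member takes different values on the empty set and on some singleton, and let $e(\Omega)=0$ otherwise.

\begin{corollary}\label{teams}
Let $\Omega$ and $\Omega'$ be sets of team operators. All members of $\Omega'$ are definable from $\Omega$ iff $h(\Omega)\leq h(\Omega')$ and $e(\Omega)\geq e(\Omega')$.
\end{corollary}

\begin{proof}
All operators of $\Omega$ have constant behaviour on $(s,Y)$ iff $|Y|<h(\Omega)$. A non-constant behaviour depends on exactly the points of $Y$, since it ignores the other points and is invariant under permutations of $Y$. So $\Omega$ distinguishes two different sets iff one of them has at least $h(\Omega)$ elements, or one of them is empty and $e(\Omega)=1$. Now apply Proposition \ref{definability}.
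\end{proof}

Constancy, determinacy, relativised determinacy and independence all have $h=2$ and $e=0$. They are therefore interdefinable over all frames. For $\con$ and $\dep$ this is due to Fan \cite{Fan16}. The inclusion atom of team semantics has $h=1$, and so it defines $\Box$.

\section{Validities and finite axiomatizations}\label{axioms}

Except in Corollary \ref{infinite}, $\Omega$ is a finite set of $k$-ary local operators throughout this section.

\subsection{Recognising behaviours from small minors}

\begin{lemma}\label{minors}
Let $K=k\cdot4^n$, let $S$ be finite with $s\in S$, and let $f$ map the valuations $S\to\two^k$ into $\two^\Omega$. If $f^\pi$ is representable for every $\pi:S\to\two^K$, then $f$ is representable.
\end{lemma}

\begin{proof}
Put $A=\two^k$, and let $m=2^n$ be the number of colours. The hypothesis extends to every $\pi:S\to S'$ with $|S'|\leq 2^K$: embed $S'$ in $\two^K$, represent the minor there, and take the image along a left inverse of the embedding. The sets $S'$ used in the three steps below have at most
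\[
m+2+|A|^{m(m+1)/2},\qquad 2m+2+|A|,\qquad 1+m^2|A|
\]
elements, respectively. Each of these numbers is at most $|A|^{m^2}=2^K$.

Call $x,y\in S\setminus\{s\}$ \emph{twins} if $f$ is invariant under exchanging their values. This is an equivalence relation, and $f$ is invariant under all permutations of a twin class. In a behaviour, any two points of equal colour other than the distinguished point are twins.

Let $P\subseteq S\setminus\{s\}$, and let $u_1,\dots,u_j$ be valuations. Their \emph{reduction} is the quotient map that keeps $s$ and the points of $P$ as singleton classes, and identifies two other points iff each $u_i$ gives them the same value. Its range has at most $1+|P|+|A|^j$ elements. Any valuation that differs from some $u_i$ only on $P$ factors through it. Twins in $P$ remain twins for the resulting minor.

\medskip\noindent
\emph{Step 1: there are at most $m$ twin classes.}
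Otherwise take a set $P$ of $m+1$ points, no two of them twins. For each pair in $P$, take a valuation that shows this, and form the reduction. No two points of $P$ are twins for the minor. But in a representation of the minor, two of them have the same colour. This is a contradiction.

\medskip\noindent
\emph{Step 2: if a twin class $Q$ has more than $2m$ elements, then $f(u)$ depends on the restriction of $u$ to $Q$ only through the set $u[Q]$.}
Let $x,y,z\in Q$ be distinct, with $u(x)=u(y)$. Let $u'$ result from $u$ by changing the value at $x$ to $u(z)$. We claim that $f(u)=f(u')$.

Choose $P\subseteq Q$ of size $2m+1$ containing $x,y,z$, and form the reduction for $P$ and $u$. In a representation of the minor, three points of $P$ have the same colour. Permuting $P$ gives another representation of the same minor, so we may assume that these points are $x,y,z$. Then $u$ and $u'$ induce the same trace, which proves the claim.

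Any two valuations that agree outside $Q$ and take the same set of values on $Q$ are connected by changes of this kind and permutations of $Q$. This completes the step.

\medskip\noindent
\emph{Step 3: $f$ is representable.}
Call a twin class \emph{large} if it has more than $m|A|$ elements. In each large class $Q$ choose a subset $Q'$ of size $m|A|$. Let $S'$ result from $S$ by deleting the sets $Q\setminus Q'$. Let $\pi:S\to S'$ fix $S'$ and map each $Q$ into $Q'$. By Step 1 we have $|S'|\leq 1+m^2|A|$, so some $\mathfrak s'$ represents $f^\pi$.

In each $Q'$, some colour $c_Q$ occurs at least $|A|$ times. Extend $\mathfrak s'$ to a structure $\mathfrak s$ on $S$ by giving this colour to all points of $Q\setminus Q'$.

Let $u:S\to A$. Define $u':S'\to A$ to agree with $u$, except on the points of colour $c_Q$ in each $Q'$. On these, let $u'$ take exactly the values that $u$ takes on the points of colour $c_Q$ in $Q$. There are enough points to do so. The trace of $u'$ in $\mathfrak s'$ equals the trace of $u$ in $\mathfrak s$. Moreover, $u'\circ\pi$ agrees with $u$ outside the large classes, and takes the same set of values as $u$ on each large class. By Step 2,
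\[
f_{\mathfrak s}(u)=f_{\mathfrak s'}(u')=f(u'\circ\pi)=f(u).\qedhere
\]
\end{proof}

\subsection{Completeness over local classes}

Fix a calculus, and let $\W$ be the set of its maximal consistent sets. A formula is \emph{true} at $w\in\W$ if it belongs to $w$.

Let $\zz$ be a tuple of $j$ formulae. For $u:\two^j\to\two^k$, let $u(\zz)$ be the $k$-tuple of Boolean combinations of $\zz$ whose truth table is $u$. The \emph{profile} of $w$ over $\zz$ consists of the type $t(w)$, as distinguished point, and the function that sends $u$ to the truth values at $w$ of the formulae $\Op(u(\zz))$, for $\Op\in\Omega$. By the replacement rule, the minor of this profile along $\pi:\two^j\to\two^l$ is the profile of $w$ over $\pi(\zz)$.

Profiles of points in Kripke models are defined in the same way. The profile of such a point $x$ is represented by $(t(x),t[R_1[x]],\dots,t[R_n[x]])$. Each profile is described by a formula $\delta(\zz)$, where $\delta(\bar p)$ has depth one.

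\begin{lemma}\label{profiles}
Let $\alpha(p_1,\dots,p_k)$ be a modal formula of depth at most one that is valid on $\Cl$. Suppose that the calculus includes $\AX(\Cl,k\cdot4^n,1)$. Then every profile of every $w\in\W$ has a representation $(t(w),Y_1,\dots,Y_n)$ such that $\alpha$ holds at $t(w)$ under all valuations, and each $Y_i$ consists of types of members of $\W$.
\end{lemma}

\begin{proof}
Let $f$ be the profile of $w$ over $\zz$, where $\zz$ has length $j$. Put $K=k\cdot 4^n$. For $\pi:\two^j\to\two^K$, the minor $f^\pi$ is a profile of $w$ over $K$ formulae. By $(*)$, it is also the profile of a point in a model on a frame of $\Cl$. So it has a representation in which $\alpha$ holds under all valuations.

Add $\alpha$ to $\Omega$ as a further operator, and extend $f$ by giving this operator the constant value $1$. Lemma \ref{minors} yields a representation $\mathfrak s$ of $f$ in which $\alpha$ holds under all valuations.

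Finally, let $\rho:\two^j\to\two^j$ be a retraction onto the set of types of members of $\W$. The components of $\rho(\zz)$ are provably equivalent to those of $\zz$, so $f^\rho=f$. Hence $\rho\mathfrak s$ is as required.
\end{proof}

\begin{theorem}\label{local}
Let $\Cl$ be the local class defined by $\alpha$, and let $k\geq 1$ bound both the arities in $\Omega$ and the number of letters in $\alpha$. Then the finite calculus $\AX(\Cl,k\cdot 4^n,1)$ is sound and complete for $\Cl$, and for the finite frames in $\Cl$.
\end{theorem}

\begin{proof}
Let $\varphi$ be consistent, and let $\zz$ list its subformulae. The worlds of our model are the types over $\zz$ of the members of $\W$. For each world $\tau$, choose $w_\tau\in\W$ of type $\tau$. Take the representation $(\tau,Y_1,\dots,Y_n)$ of its profile given by Lemma \ref{profiles}, and put $R_i[\tau]=Y_i$. This finite frame validates $\alpha$. Let a letter be true at $\tau$ iff it belongs to $w_\tau$.

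We show by induction that a subformula of $\varphi$ is true at $\tau$ iff it belongs to $w_\tau$. The only case to consider is $\Op(\bar\psi)$. Let $u$ restrict each type to the coordinates $\bar\psi$. By the induction hypothesis, the truth value of $\Op(\bar\psi)$ at $\tau$ is given by the behaviour of $(\tau,Y_1,\dots,Y_n)$ at $u$. This behaviour is the profile of $w_\tau$, and $u(\zz)$ is equivalent to $\bar\psi$. The claim follows, and so $\varphi$ is true at some world.
\end{proof}

The axioms can be computed. To test a formula of depth one in $K$ letters, it suffices to inspect the local structures on $\two^K$ in which $\alpha$ holds under all valuations. Each of them extends to a frame of $\Cl$ if we give every other point a copy of its one-point image.

\subsection{Completeness over the cube classes}

We now let $n=1$, fix a cube class $\Cl$, and work with the calculus $\AX(\Cl,10k,3)$. This calculus is computable, since the cube logics are decidable. We say that $\Cl$ has a property if all its frames do.

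Call a behaviour $f$ with distinguished point $s$ \emph{blind} if $f(u)$ depends only on $u(s)$.

\begin{lemma}\label{blind}
Let $(s,Y)$ represent $f$.
\begin{enumerate}
\item[(a)] If $f$ is not blind, then $Y\setminus\{s\}$ is the set of points other than $s$ on which $f$ depends.
\item[(b)] If $f$ is blind and $\pi:S\to S$ fixes $s$, then $(s,\pi[Y])$ represents $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ ignores the points outside $Y\cup\{s\}$, and is invariant under permutations of $Y\setminus\{s\}$. So it depends on all points of $Y\setminus\{s\}$ or on none of them. This gives (a). For (b), note that $f^\pi=f$.
\end{proof}

We give $\W$ its usual compact topology. Thus, if $Y\subseteq\W$ is closed and $x\notin Y$, then some formula belongs to $x$ and to no member of $Y$.

A set $Y\subseteq\W$ \emph{fits} $w$ if, over every tuple $\zz$, the set $t[Y]$ represents the profile of $w$ (the distinguished point being $t(w)$). If $Y$ does not fit $w$, there is a $k$-tuple $\bar\varphi$ such that the types of $w$ and $Y$ over $\bar\varphi$ give the wrong truth value for some $\Op(\bar\varphi)$. We call $\bar\varphi$ a \emph{test} for $Y$ at $w$. Then $t[Y]$ does not represent the profile of $w$ over any tuple that contains $\bar\varphi$.

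Some closed set fits each $w$. Indeed, by Lemma \ref{profiles} with $\alpha=\top$, each profile of $w$ has a finite nonempty set of representations that consist of types of members of $\W$. Under restriction of types these sets form an inverse system, so there is a coherent choice $(Y_{\zz})$. Let $Y$ be the closed set of those $x$ whose type over each $\zz$ lies in $Y_{\zz}$. By compactness, $t[Y]=Y_{\zz}$ for every $\zz$.

Call $w$ \emph{blind} if all its profiles are blind, and \emph{sighted} otherwise. A sighted $w$ has a \emph{witness}, that is, two $k$-tuples that have the same type at $w$ and on which some operator takes different values. The profile of $w$ over any tuple containing a witness is not blind. We define a relation $R$ on $\W$ as follows.
\begin{itemize}
\item Let $w$ be blind. By Lemma \ref{blind}(b), $\{w\}$ fits $w$ if any nonempty set does. Put $R[w]=\{w\}$ if this set fits $w$, and $R[w]=\emptyset$ otherwise.
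\item Let $w$ be sighted. By Lemma \ref{blind}(a), all closed sets that fit $w$ contain the same points other than $w$. These points form a nonempty set $X_w$. Put $R[w]=X_w\cup\{w\}$ if this set fits $w$, and $R[w]=X_w$ otherwise.
\end{itemize}
In both cases $R[w]$ is closed and fits $w$. If $w\notin R[w]$, then $R[w]\cup\{w\}$ does not fit $w$.

A \emph{realization} is a frame whose points are labelled by members of $\W$, so that the set of labels of the successors of each point fits the label of that point. Read the valuation off the labels. By induction, a formula is then true at a point iff it belongs to its label. In particular, $(\W,R)$ is a realization. It need not lie in $\Cl$, but its short paths can be copied into frames of $\Cl$. We write $T(x)$ for $t[R[x]]$.

\begin{lemma}\label{transfer}
Let $w_0,\dots,w_j$ be an $R$-path in $\W$ with $j\leq2$ and $w_i\neq w_{i+1}$ for $i<j$. Let at most $2k$ formulae be given. Then there is a tuple $\zz$ that contains them, and a path $w'_0,\dots,w'_j$ in a model on a frame of $\Cl$, with the following properties. Types are taken over $\zz$ in $\W$, and over a corresponding tuple of letters in the model.
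\begin{enumerate}
\item[(i)] $t(w_i')=t(w_i)$, and $T(w'_i)$ represents the profile of $w_i$. Consecutive points have different types.
\item[(ii)] If $w_i$ is sighted, then $T(w'_i)\cup\{t(w_i)\}=T(w_i)\cup\{t(w_i)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zz$ consist of the given formulae, a witness for each sighted $w_i$, and a formula separating $w_i$ from $w_{i+1}$ for each $i<j$. Its length is at most $8k+2\leq10k$.

Let $E(\bar p,r)$ be the disjunction of the descriptions of those profiles over $\bar p,r$ that have a representation $(s,Y)$ in which some type in $Y$ makes $r$ true. Consider a point of any model at which $\theta$ is false and whose profile over $\zz$ is not blind. Its profile over $\zz,\theta$ is not blind either. By Lemma \ref{blind}(a), $E(\zz,\theta)$ holds at this point iff $\theta$ holds at one of its successors.

Let $\delta_i$ describe the profile of $w_i$ over $\zz$. The points $w_i$ with $i<j$ are sighted, because they have a successor other than themselves. So, if $j=2$, the formula
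\[
\delta_0\wedge E\bigl(\zz,\ \delta_1\wedge E(\zz,\delta_2)\bigr)
\]
is true at $w_0$. For $j<2$ use the obvious shorter formula. By $(*)$, the formula with letters in place of $\zz$ is satisfiable on $\Cl$. In a satisfying model, the property of $E$ gives a path whose points have the same profiles as the $w_i$. This proves (i), and (ii) follows by Lemma \ref{blind}(a).
\end{proof}

We refer to an application of this lemma as \emph{transferring} the path \emph{with} the given formulae.

\begin{lemma}\label{properties}
\begin{enumerate}
\item If $\Cl$ is serial, reflexive or transitive, then $R$ has the same property.
\item If $\Cl$ is symmetric, $wRv$, and $v$ is sighted, then $vRw$.
\item If $\Cl$ is symmetric and Euclidean, and $w$ is sighted, then $wRw$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that certain missing edges can be transferred. Suppose that $x\notin R[w]$, and that $w$ is sighted or $x=w$. We claim that at most $k$ formulae ensure $t(x)\notin T(w')$ in any transfer of a path through $w$.

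If $x\neq w$, take a formula that belongs to $x$ and to no member of $R[w]\cup\{w\}$, and use (ii). If $x=w$, take a test for $R[w]\cup\{w\}$ at $w$. For sighted $w$, the condition $t(w)\in T(w')$ would give $T(w')=t[R[w]\cup\{w\}]$ by (ii), contradicting (i). For blind $w$ we even get $T(w')=\emptyset$, since otherwise $\{t(w)\}$ would represent the profile by Lemma \ref{blind}(b).

The last observation gives seriality, because sighted points have successors. For reflexivity, apply the claim to the path consisting of $w$ alone. A failure of transitivity consists of $wRvRu$ with $u\notin R[w]$. Here $w\neq v\neq u$, so $w$ is sighted, and transferring $w,v,u$ gives a failure in a frame of $\Cl$. For (2), we may assume $w\neq v$; transfer $w,v$ and apply the claim to a missing edge from $v$ to $w$. For (3), transfer $w,v$ with $v\in X_w$. In a symmetric Euclidean frame, every point that has a successor is reflexive.
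\end{proof}

\begin{theorem}\label{cube}
For every cube class $\Cl$, the finite calculus $\AX(\Cl,10k,3)$ is sound and strongly complete for $\Cl$.
\end{theorem}

\begin{proof}
Given $w\in\W$, we construct a realization in $\Cl$ in which $w$ is a label. If $\Cl$ is neither symmetric nor Euclidean, then $(\W,R)$ will do, by Lemma \ref{properties}(1). If $w$ is blind, its one-point generated subframe will do for every $\Cl$. So assume that $w$ is sighted and that $\Cl$ is symmetric or Euclidean.

\medskip\noindent
\textbf{The class is symmetric but not Euclidean.} Then it is not transitive. Let $x$ be sighted and let $v\in R[x]$ be blind. We claim that $\{x\}$ or $\{v,x\}$ fits $v$, and that the latter does if $\Cl$ is reflexive.

Transfer $x,v$ with a test for each of these two sets that does not fit $v$. By symmetry, $t(x)\in T(v')$. Apply Lemma \ref{blind}(b) to the map that fixes $t(v)$ and sends every other type to $t(x)$. If $t(v)\in T(v')$, then $\{t(v),t(x)\}$ represents the profile of $v$. Otherwise $\{t(x)\}$ does. By the choice of the tests, the claim follows.

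Now take the sighted points, with the restriction of $R$. For each sighted $x$ and each blind $v\in R[x]$, add a new point labelled $v$ and join it to $x$ in both directions. Give it a loop iff $\{v,x\}$ fits $v$. The result is a serial realization. It is symmetric by Lemma \ref{properties}(2), and it is reflexive if $\Cl$ is.

\medskip\noindent
\textbf{The class is Euclidean.} We find sets $\emptyset\neq Y\subseteq Q\subseteq\W$ such that
\begin{itemize}
\item $Y$ fits $w$, and $Q$ fits each of its members;
\item $Y=Q$ if $\Cl$ is transitive, and $w\in Q$ if $\Cl$ is symmetric.
\end{itemize}
This suffices. Put the universal relation on $Q$. Unless $\Cl$ is symmetric, add a new point labelled $w$ whose set of successors is $Y$. Since a reflexive Euclidean class is symmetric, the resulting realization lies in $\Cl$.

Recall that if $w'Rv'$ in a Euclidean frame, then $v'\in R[v']$ and $R[w']\subseteq R[v']$, and $R[u']=R[v']$ for all $u'\in R[v']$.

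\medskip\noindent
\emph{Case 1: some $v\in X_w$ is sighted.} Put $Q=R[v]\cup\{v\}$ and $Y=R[w]\cap Q$. Then $Q$ is closed and $v\in Y$. In every transfer of a path that begins with $w,v$, condition (ii) gives
\[
T(w')\subseteq T(v')=t[Q].
\]
Suppose that $Q$ does not fit some $u\in Q$. Transfer $w,v,u$ with a test, or just $w,v$ if $u=v$. Then $T(u')=t[Q]$, contradicting (i).

Suppose next that $x\in X_w\setminus Q$. Transfer $w,v$ with a formula that belongs to $x$ and to no member of $Q\cup\{w\}$. By (ii), $t(x)\in T(w')\setminus t[Q]$, which is impossible. Hence $X_w\subseteq Q$.

If $w\in Q$, then $Y=R[w]$, which fits $w$. If $w\notin Q$, then $Y=X_w$. Suppose that this set does not fit $w$. Transfer $w,v$ with a test, and with a formula that belongs to $w$ and to no member of $Q$. Then $t(w)$ lies in neither $T(w')$ nor $t[X_w]$. These two sets are therefore equal by (ii), contradicting (i).

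The requirements for transitive and symmetric classes follow from Lemma \ref{properties}(1) and (2).

\medskip\noindent
\emph{Case 2: all members of $X_w$ are blind.} If $X_w$ fits $w$ and $\Cl$ is not symmetric, put $Y=Q=X_w$. Otherwise put $Y=Q=X_w\cup\{w\}$. This set fits $w$, by the definition of $R$ or by Lemma \ref{properties}(3).

Suppose that $Q$ does not fit some $v\in X_w$, and let $\bar\varphi$ be a test. We transfer $w,v$ with $\bar\varphi$ and at most $k$ further formulae. These are chosen so that the set $Z=t[Q]\cap T(w')$ has the same projection to the coordinates $\bar\varphi$ as $t[Q]$. By (ii), the only member of $t[Q]$ that can be missing from $Z$ is $t(w)$. There are three possibilities.
\begin{itemize}
\item Some $x\in X_w$ has the same type as $w$ over $\bar\varphi$. Add a formula separating $x$ from $w$. Then $t(x)\in Z$, and it has the same projection as $t(w)$.
\item There is no such $x$, and $w\notin Q$. Then $t(w)\notin t[Q]$, and nothing is missing.
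\item There is no such $x$, and $w\in Q$. If $\Cl$ is symmetric, then $w'Rw'$, so $t(w)\in Z$. Otherwise $X_w$ does not fit $w$, and we add a test for this. Then $T(w')\neq t[X_w]$, and (ii) gives $t(w)\in Z$.
\end{itemize}
Now $t(v)\in Z\subseteq T(v')$. Apply Lemma \ref{blind}(b) to the map that fixes the members of $Z$ and sends all other types to $t(v)$. It shows that $Z$ represents the profile of $v$. So $\bar\varphi$ is not a test for $Q$ at $v$, a contradiction.
\end{proof}

\begin{corollary}\label{fusion}
Let $\Cl_1,\dots,\Cl_n$ be cube classes, and suppose that each operator in $\Omega$ mentions only one relation. Then the logic of $\Omega$ over the frames in which each $R_i$ is of the kind given by $\Cl_i$ is finitely axiomatizable.
\end{corollary}

\begin{proof}
Take the union of the calculi of Theorem \ref{cube} for the individual relations, and let $\W$ be the set of maximal consistent sets of the whole language. The arguments above only use substitution instances of the axioms. So they give, for every $i$ and every $w\in\W$, a realization in $\Cl_i$ for the operators of $R_i$ in which $w$ is a label.

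We combine these in the way usual for fusions \cite{KW91}. Start with one point labelled $w$. Whenever a point belongs to no copy of a realization for $R_i$, attach a fresh copy at a point with the same label. In the limit, each $R_i$ is a disjoint union of frames of $\Cl_i$. As before, a formula is true at a point iff it belongs to its label.
\end{proof}

\begin{corollary}\label{infinite}
In Theorems \ref{local} and \ref{cube} and Corollary \ref{fusion}, allow $\Omega$ to be infinite. Its logic is then axiomatized by finitely many schemata together with one defining equivalence for each remaining operator.
\end{corollary}

\begin{proof}
Take the finite subset $\Omega_0$ given by Theorem \ref{generation}. The definitions and the replacement rule make every formula provably equivalent to one of $\Lang(\Omega_0)$.
\end{proof}

The systems of \cite{GK16} for $\Lang_\dep$ and $\Lang_\ind$ have exactly this form, and it is shown there that infinitely many schemata are unavoidable for these two languages.

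\section{Logics without finite axiomatizations}\label{limits}

\subsection{Determinacy over confluent frames}

A frame is \emph{confluent} if any two successors of a point, equal or not, have a common successor. The modal logic of these frames is axiomatized by the single formula $\Diamond\Box p\to\Box\Diamond p$. Its determinacy fragment behaves quite differently.

\begin{theorem}\label{confluent}
Let $\Omega$ consist of $\con$ and any set of determinacy and independence operators. There is no $K$ for which the logic of $\Omega$ over confluent frames is axiomatized by formulae in $K$ letters together with formulae valid on all frames.
\end{theorem}

\begin{proof}
Given $K$, choose $m\geq3$ with $m>2^K$. The frame $\mathfrak F$ has the points
\[
x,\ y,\ z_1,\dots,z_m,\ u_1,\dots,u_m,\ o.
\]
The successors of $x$ are $y,z_1,\dots,z_m$. The successors of $z_i$ are the $u_j$ with $j\neq i$. Every other point has $o$ as its only successor.

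We first show that $\mathfrak F$ validates every formula in $K$ letters that is valid on confluent frames. Under any valuation, two distinct points $u_a$ and $u_b$ agree on the $K$ letters, and hence on all formulae in these letters. Replace the edge from $y$ to $o$ by edges from $y$ to $u_a$ and $u_b$. The new frame is confluent: any two $z_i$ have a common successor, each $z_i$ sees $u_a$ or $u_b$, and all the $u_j$ see $o$. In both models every operator of $\Omega$ is true at $y$ on all arguments in the $K$ letters. By induction, the change therefore affects the truth of no such formula at any point.

So $\mathfrak F$ validates all the proposed axioms, and thus all their consequences. It remains to find a formula that is valid on confluent frames and fails on $\mathfrak F$.

Put $\Box_q\varphi=\con\varphi\wedge\con(q\to\varphi)$ and $\Diamond_q\varphi=\neg\Box_q\neg\varphi$. Wherever $\neg\con q$ holds, these are equivalent to $\Box\varphi$ and $\Diamond\varphi$, as observed in \cite{FWD15}. With indices taken modulo $m$, let $\chi$ be
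\[
\neg\con q\ \wedge\ \Diamond_q\bigwedge_j\con p_j\ \wedge\ \bigwedge_i\Diamond_q\Bigl(\neg\con p_{i+1}\wedge\Box_{p_{i+1}}\bigl(\neg p_i\wedge\bigvee_j p_j\bigr)\Bigr).
\]
This formula holds at $x$ in $\mathfrak F$ when $q$ is true only at $y$ and each $p_j$ is true only at $u_j$.

Suppose that $\chi$ holds at a point of a confluent frame. That point has a successor $y'$ such that every $p_j$ is constant on $R[y']$. For each $i$, it also has a successor $z_i'$ such that $\neg p_i\wedge\bigvee_jp_j$ holds throughout $R[z'_i]$. As $R[y']$ meets every $R[z'_i]$, all the $p_i$ are false on $R[y']$. But a common successor of $y'$ and $z'_1$ satisfies some $p_j$. This contradiction shows that $\neg\chi$ is valid on confluent frames.
\end{proof}

\subsection{Operators that combine two agents}

Let $\So p=\Box_1p\vee\Box_2p$ be the operator ``somebody knows'', and let
\[
\Jo(p,q)=\Diamond_1(p\wedge q)\wedge\Diamond_1(p\wedge\neg q)\wedge\Diamond_1\neg p.
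\]
Note that $\Jo$ is false at every point with at most two $R_1$-successors.

\begin{theorem}\label{twoagents}
The logic of $\{\So,\Jo\}$ over frames with two equivalence relations is not finitely axiomatizable.
\end{theorem}

\begin{proof}
Suppose that the axioms have depth at most $d$, and choose an odd $m>2d+1$. Consider the points $a,a',1,\dots,m,b,b'$ and the \emph{blocks}
\[
B_0=\{a,a',1\},\qquad B_i=\{i,i+1\}\ \ (1\leq i<m),\qquad B_m=\{m,b,b'\},
\]
together with the singletons of $a,a',b,b'$. Every point lies in exactly two blocks. Let $\mathfrak G$ be a frame in which these two blocks are its sets of $R_1$- and $R_2$-successors, with a three-element block always used for $R_1$. The order chosen at the points $2,\dots,m-1$ affects neither $\So$ nor $\Jo$.

Every point $x$ is at distance greater than $d$ from $B_0$ or from $B_m$. By symmetry, assume the latter. Assign $B_0,B_1,\dots,B_m$ alternately to agents $1$ and $2$, and assign each singleton to the agent not yet used at its point. This gives a frame with two equivalence relations, in which $\So$ and $\Jo$ behave as in $\mathfrak G$ at all points outside $B_m$. Hence the axioms hold at $x$ in $\mathfrak G$ under all valuations. So $\mathfrak G$ validates all derivable formulae.

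Put $\nu_i=p_i\wedge\neg q\wedge\bigwedge_{j\neq i}\neg p_j$ for $1\leq i\leq m$, and define
\[
\theta_m=\nu_m\wedge\Jo(\neg\nu_m,q),\qquad
\theta_i=\nu_i\wedge\neg\So\nu_i\wedge\So(\nu_i\vee\theta_{i+1})\quad(i<m).
\]
The formula $\chi=\theta_1\wedge\Jo(\neg\nu_1,q)$ holds at the point $1$ of $\mathfrak G$ when each $p_i$ is true only at $i$ and $q$ is true only at $a$ and $b$.

Suppose that $\chi$ holds at a point $y_1$ of a frame with two equivalence relations. If $y_i$ satisfies $\theta_i$ and $i<m$, then for some agent $c_i$ the class of $y_i$ satisfies $\nu_i\vee\theta_{i+1}$ throughout. This class contains a point $y_{i+1}$ satisfying $\theta_{i+1}$. For $i<m-1$ we have $c_{i+1}\neq c_i$, because $y_i$ satisfies neither $\nu_{i+1}$ nor $\theta_{i+2}$.

None of these classes contains a point satisfying $q$, whereas the $R_1$-classes of $y_1$ and $y_m$ do. Hence $c_1=c_{m-1}=2$. As the agents alternate, $m$ is even, a contradiction. So $\neg\chi$ is valid but not derivable.
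\end{proof}

\subsection{An operator of depth two}

\begin{theorem}\label{depthtwo}
The logic over all frames of the operator
\[
\Op p=\Diamond\Box\bot\wedge\Diamond\bigl((\Box\bot\wedge p)\vee(\Diamond\top\wedge\Box p)\bigr)
\]
is not finitely axiomatizable.
\end{theorem}

\begin{proof}
Suppose that the axioms use at most $K$ letters, and let $m>2^K$. Interpret $\Op$ in a non-standard way on the set $\{x,u_1,\dots,u_m\}$. The formula $\Op\varphi$ is false at every $u_i$, and it is true at $x$ iff $\varphi$ holds at two or more of the $u_i$. Validity under this interpretation is preserved by substitution and by the rules.

Under any valuation of $K$ letters, two distinct points $u_a$ and $u_b$ agree on all formulae in these letters. Form a Kripke model in which the $u_i$ have no successors. For each pair $i\neq j$, add a point whose successors are $u_i$ and $u_j$. Let $x$ see the added points and $u_a$. By induction, every formula in the $K$ letters has the same truth value as before at $x$ and at the $u_i$. So the axioms, and hence all derivable formulae, are valid under the non-standard interpretation.

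Put $\gamma_i=p_i\wedge\bigwedge_{j<i}\neg p_j$ for $i<m$, and $\gamma_m=\bigwedge_{j<m}\neg p_j$. The formula $\Op\top\to\bigvee_i\Op\gamma_i$ is valid on all frames, since a successor satisfying $\Box\bot$ satisfies some $\gamma_i$. Under the non-standard interpretation it fails at $x$ when each $p_i$ is true only at $u_i$.
\end{proof}

\section{The road ahead}\label{future}

For local operators, a finite axiomatization always exists over local classes. Over the cube classes it exists whenever each operator concerns one agent. Three questions remain open.

\subsection{Deciding finite axiomatizability}

Theorem \ref{twoagents} leaves open which local operators are finitely axiomatizable over multi-agent S5, and whether this property is decidable. Similarly, Theorem \ref{confluent} raises the question of which axioms $\Diamond^k\Box^lp\to\Box^m\Diamond^jp$ give a finitely axiomatizable logic of determinacy.

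\subsection{Further rules}

The notion of finite axiomatization in \cite{GK16} allows arbitrary schematic rules. Our positive results hold in that sense too. The proofs of Theorems \ref{confluent} and \ref{twoagents} cover all rules that preserve validity on each frame, but they do not cover rules that are merely admissible. We do not know whether finitely many such rules can capture determinacy over confluent frames.

\subsection{Smaller axioms}

The number of letters in Theorem \ref{local} is linear in the arity of the operators but exponential in the number of agents. It would be useful to know whether a polynomial bound holds.

\end{document}
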